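\documentclass[nosumlimits]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem*{conv}{Conventions}

\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{exm}[subsubsection]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\tC}{{\widetilde C}}
\DeclareMathOperator{\In}{In}

\begin{document}

\title[orbit configuration spaces \& reflections]
{Asphericity of Orbit Configuration Spaces of Surfaces with Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

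\begin{abstract}
We study configuration spaces of two-dimensional orbifolds with
mirrors. These include the orbit configuration spaces of surfaces
under groups which contain reflections. For $n\ge2$, we show that the
space of $n$ points in such an orbifold is aspherical if and only if
the space of $n$ points in the complement of the mirrors is aspherical.
Its fundamental group is the semidirect product of a Coxeter group and
the pure braid group of that complement. This reduces Roushon's
asphericity conjecture to orbifolds whose only singularities are cone
points, and proves the conjecture for orbifolds with mirrors and at
most one cone point. In particular, we obtain $K(\pi,1)$ spaces from
every finitely generated discrete reflection group of the sphere, the
Euclidean plane or the hyperbolic plane, and from each of the ten
wallpaper groups which contain a reflection.
\end{abstract}

\maketitle

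\section*{Introduction}

For a space $M$, write
\[
F(M,n)=\{(x_1,\dots,x_n)\in M^n \mid x_1,\dots,x_n \text{ are distinct}\}
\]
for the space of ordered configurations of $n$ points in $M$. When $M$
is a surface, the homotopy groups of this space are governed by the
following result.

\begin{thm*}[Fadell and Neuwirth \cite{FN}]
If $M$ is a connected manifold without boundary, then forgetting the
last point defines a locally trivial bundle $F(M,n+1)\to F(M,n)$, whose
fiber is $M$ with $n$ points removed.
\end{thm*}

It follows by induction that $F(M,n)$ is aspherical for every connected
surface $M$ other than the sphere and the projective plane.

This paper concerns the equivariant form of that statement. Let a group
$\Gamma$ act properly on a connected surface $M$. The {\em orbit
configuration space} $F_\Gamma(M,n)$ consists of the $n$-tuples of
points of $M$ no two of which share an orbit. It is a manifold, and it
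covers the configuration space $F(\OO,n)$ of the orbifold
$\OO=M/\Gamma$. For free actions, Xicot\'encatl \cite{Xi} showed that
the Fadell--Neuwirth theorem persists. For other actions it fails,
since an orbit collapses as it approaches a point with nontrivial
stabilizer. Nevertheless, Roushon \cite{R2} has conjectured that
$F(\OO,n)$ is aspherical for every aspherical two-dimensional orbifold
$\OO$; see also \cite{R1}.

The singularities of a two-dimensional orbifold are cone points,
mirrors, and corners at which two mirrors meet. The cases of the
conjecture known to us, beyond surfaces, all involve cone points only.
Rotation groups of $\C$ give the reflection arrangements of the groups
$G(m,m,n)$, treated by Brieskorn \cite{Br} for $m=2$ and by Nakamura
\cite{Na} in general. Allcock \cite{Al} identified several Artin groups
with finite-index subgroups of orbifold braid groups. Under this
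identification, the asphericity of the affine arrangements of type
$\widetilde B_n$, due to Callegaro, Moroni, and Salvetti \cite{CMS},
and of type $\widetilde D_n$, due to Paolini and Salvetti \cite{PS},
gives two further cases. A family containing these examples is treated
in \cite{R2}. All of this work relies on complex hyperplane
arrangements. That theory does not apply once $\Gamma$ contains a
reflection, for the diagonals are then no longer complex hypersurfaces.

We determine the effect of mirrors and corners completely. Let $\OO$ be
an orbifold of finite type with at least one mirror, let $\OO^\circ$ be
the complement of its mirrors and corners, and let $n\ge2$. In
Theorem~\ref{thm:main}, we prove that {\em $F(\OO,n)$ is aspherical if
and only if $F(\OO^\circ,n)$ is aspherical}, and that
\[
\pi_1(F(\OO,n))\cong W\rtimes\pi_1(F(\OO^\circ,n)),
\]
where $W$ is a Coxeter group. If there are no cone points, $W$ is
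generated by the isotopy classes of arcs which join a point of the
configuration to a mirror. No curvature hypothesis on $\OO$ is needed.

It follows that $F(\OO,n)$ is aspherical whenever $\OO$ has a mirror
and at most one cone point, for any genus and any number of mirrors and
corners. The same holds for every closed orbifold with a mirror and
nonnegative Euler characteristic. These statements cover the reflection
groups of the three two-dimensional geometries, and all spherical and
wallpaper groups containing a reflection. The dihedral groups yield a
family of aspherical arrangements of real subspaces of codimension two.
We do not prove the whole conjecture. For orbifolds with two or more
cone points, apart from one case which rests on \cite{PS}, our theorem
is a reduction to the conjecture for cone points alone.

The proof regards $F(\OO,n)$ as a space with corners whose boundary has
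been silvered, and builds its universal cover by the reflection group
trick of Davis \cite{D1,D2}. The main task is to show that pairwise
intersecting facets in the universal cover of this space with corners
have a common, connected intersection. Without cone points, this
becomes a statement about arcs in a surface, of the kind studied by
Hatcher and Vogtmann \cite{HV}. With cone points, the facets are no
longer described by isotopy classes of arcs. We recover their
intersections from the previous case by means of a family of
retractions of the braid group.

\begin{conv}
Surfaces need not be orientable. Group actions are smooth, effective,
and properly discontinuous. See Scott \cite{Sc} for two-dimensional
orbifolds. An orbifold is {\em aspherical} if its universal cover is a
contractible manifold, possibly with corners. For an orbifold $\OO$
with underlying space $|\OO|$, we denote by $F(\OO,n)$ the open
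suborbifold of $\OO^n$ lying over $F(|\OO|,n)$. Throughout, $n\ge2$.
\end{conv}

\section{Configuration Spaces with Corners}

\subsection{Strata}\label{subsec:strata}
\
\medskip

We begin by fixing a description of the orbifolds under consideration,
and of the boundary of their configuration spaces.

\begin{defn}\label{def:orbifold}
Let $S$ be a compact connected surface with nonempty boundary and
interior $S^\circ$, and let $V$ be a finite subset of $\partial S$. An
{\em orbifold with mirrors} $\OO$ is specified by
\begin{enumerate}
\item a nonempty set of components of $\partial S\setminus V$, the
{\em mirrors};
\item a set of points of $V$ having a mirror on both sides, the {\em
corners}, and an integer $m(v)\ge2$ for each corner $v$; and
\item a finite set of {\em cone points} in $S^\circ$, each with an
order.
\end{enumerate}
The underlying space $P$ of $\OO$ is the union of $S^\circ$, the
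mirrors, and the corners. The local group is generated by a reflection
along a mirror, is dihedral of order $2m(v)$ at a corner $v$, and is
cyclic at a cone point.
\end{defn}

A mirror is an open arc or a circle. Every connected two-dimensional
orbifold of finite type whose local groups include a reflection has
this form.

Regard $P$ as a surface with corners. Let $\OO^+$ be the orbifold with
corners obtained from $P$ by restoring the cone points, but not the
reflections, and let $\OO^\circ$ be its interior. Set
\[
C=F(\OO^+,n),\qquad C_0=F(P,n),\qquad G=\pi_1(C),\qquad G_0=\pi_1(C_0).
\]
The interior of $C$ is $F(\OO^\circ,n)$, so $G$ is the pure braid group
of $\OO^\circ$. Being noncompact, $\OO^\circ$ is covered by a surface
\cite[Theorem 2.3]{Sc}. Hence $\OO^+$ is covered by a surface with
corners, and $C$ is covered by an orbit configuration space of that
surface. So the universal cover $\tC$ of $C$ is a manifold with
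corners, as is the universal cover $\tC_0$ of $C_0$. The underlying
space of $C$ is $C_0$, and the natural map $G\to G_0$ is onto. Denote
its kernel by $N$.

Two configurations lie in the same {\em stratum} if they are joined by
a path along which each point remains in $S^\circ$, or in one mirror,
or at one corner. The strata of $\tC$ and $\tC_0$ are the components of
the preimages of these. A point on a mirror contributes $1$ to the
codimension of a stratum, and a point at a corner contributes $2$. Near
a stratum of codimension $k$, the universal covers are modeled on
$\R^{2n-k}\times[0,\infty)^k$, so there are $k$ {\em local facets}. A
{\em face} is the closure of a stratum, and a {\em facet} is a face of
codimension one.

\begin{defn}\label{def:flag}
A manifold with corners is {\em flag} if
\begin{enumerate}
\item[(F1)] the local facets at any point belong to distinct facets;
and
\item[(F2)] the intersection of any finite, nonempty family of pairwise
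intersecting facets is a single face.
\end{enumerate}
\end{defn}

Under (F1), each face is a manifold with corners whose interior is a
stratum, and is thus homotopy equivalent to that stratum. Moreover, the
intersection of $k$ distinct facets is a disjoint union of faces of
codimension $k$.

Consider a stratum of $C$ on which exactly $p$ points lie in
$\partial P$. It is a product
\begin{equation}\label{eq:stratum}
Z=B\times F(\OO^\circ,n-p),
\end{equation}
where $B$ records the positions of these $p$ points. Each component of
a configuration space of an open arc is contractible, and each
component of a configuration space of a circle is homotopy equivalent
to a circle. So $B$ has the homotopy type of a torus, with one factor
for each circular mirror which is occupied.

\begin{lem}\label{lem:stratum}
The homomorphism $\pi_1(Z)\to G$ is injective. The elements of
$\pi_1(Z)$ which map into $N$ all lie in the factor
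$\pi_1(F(\OO^\circ,n-p))$.
\end{lem}

\begin{proof}
Forget the $p$ boundary points. This defines a map
$C\to F(\OO^+,n-p)$ which kills $\pi_1(B)$ and induces an isomorphism
on the fundamental group of the second factor of \eqref{eq:stratum}.
So the kernel of $\pi_1(Z)\to G$ lies in $\pi_1(B)$.

Along a nontrivial loop in $B$, some point $x_i$ travels $b\neq0$ times
around a circular mirror. If $S$ is not a disk, the path of $x_i$ is
nontrivial in $\pi_1(S)$. If $S$ is a disk, then $x_i$ winds $b$ times
around any other point of the configuration, and there is such a point
since $n\ge2$. In both cases the loop is nontrivial in $G_0$. This
proves the first assertion.

The same argument shows that $\pi_1(B\times F(S^\circ,n-p))$ injects
into $G_0$. Hence an element of $\pi_1(Z)$ which dies in $G_0$ has
trivial component in $\pi_1(B)$.
\end{proof}

\subsection{Tethers}\label{subsec:tethers}
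\
\medskip

In this section we disregard the cone points, and show that $\tC_0$ is
flag. Fix a configuration $x=(x_1,\dots,x_n)$ in $S^\circ$, and a lift
$\tilde x\in\tC_0$.

\begin{defn}\label{def:tether}
A {\em tether} for $x_i$ is an embedded arc which begins at $x_i$, ends
transversely on a mirror, and otherwise avoids $x$ and $\partial S$.
Isotopies are taken through tethers, so the far end may slide along its
mirror.

Two tethers for $x_i$ which meet only at $x_i$ form a {\em corner pair}
if their union cuts off from $S$ a disk which contains no $x_j$ with
$j\ne i$, and which contains exactly one point of $V$, that point being
a corner.

A {\em system} is a set of tethers in which tethers for distinct points
are disjoint, and each point has no tether, one tether, or a corner
pair.
\end{defn}

Every subset of a system is a system. A tether for $x_j$ cannot enter
the disk of a corner pair for another point $x_i$, as it would have to
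cross that pair. It follows that the disks of the corner pairs in a
system are disjoint.

We use two standard facts concerning arcs in surfaces. Both follow from
the bigon criterion; see \cite{Ep} and \cite[Sections 1.2.7 and 2.3]{FM}.

\begin{lem}\label{lem:arcs}
\
\begin{enumerate}
\item If two isotopic tethers for $x_i$ meet only at $x_i$, their union
cuts off a disk which contains no other point of $x$ and no point of
$V$.
\item Each isotopy class of tethers has a preferred representative,
with the following property. Any finite family of pairwise nonisotopic
tethers, disjoint away from $x$, is carried to the family of its
preferred representatives by an isotopy of $S$ fixing $x\cup V$.
\end{enumerate}
\end{lem}

The preferred representatives are geodesics. The double of
$S\setminus(x\cup V)$ has Euler characteristic $2\chi(S)-2n-|V|<0$. So
$S\setminus(x\cup V)$ has a complete hyperbolic metric of finite area
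with geodesic boundary. Each isotopy class of tethers then contains
exactly one geodesic which leaves a cusp $x_i$ and meets the boundary
orthogonally.

\begin{prop}\label{prop:systems}
\
\begin{enumerate}
\item The tethers in a system are pairwise nonisotopic.
\item Suppose that any two members of a finite set of isotopy classes
of tethers are represented by a system. Then the entire set is
represented by a system, which is unique up to isotopy.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), we need only consider a corner pair $\alpha,\beta$ for $x_i$.
If $\alpha$ and $\beta$ were isotopic, the arc $\alpha\cup\beta$ would
cut off the disk of Lemma \ref{lem:arcs}(1), as well as the disk of the
corner pair. These disks are different, since only one of them contains
a corner. Their union would then be $S$. Neither contains a point $x_j$
with $j\neq i$, which contradicts $n\ge2$.

For (2), take the preferred representatives of the given classes. By
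(1) and Lemma \ref{lem:arcs}(2), any two of them form a system. So they
are disjoint away from $x$, and any two which begin at the same point
form a corner pair. It remains to exclude three tethers
$\alpha,\beta,\gamma$ for a single point $x_i$.

A tether lying in the disk of the pair $\alpha,\beta$ is isotopic to
$\alpha$ or to $\beta$, according to the side of the corner on which it
ends. So this disk does not contain $\gamma$. Of the three sectors into
which the tethers divide a neighborhood of $x_i$, it therefore contains
exactly the one between $\alpha$ and $\beta$. The same is true of the
other two pairs. Thus each of the three tethers has one of the three
disks on either side, and the union of the disks is open in $S$. It is
also closed, so it equals $S$. This again contradicts $n\ge2$.

Uniqueness follows from (1) and Lemma \ref{lem:arcs}(2).
\end{proof}

Given a system $T$, move each point which has one tether along that
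tether to the mirror, and move each point which has a corner pair
through its disk to the corner. Lift this path of configurations to
$\tC_0$, starting at $\tilde x$. Let $\sigma(T)$ be the stratum in
which it ends. This stratum has codimension $|T|$.

\begin{prop}\label{prop:bijection}
The map $\sigma$ induces a bijection from isotopy classes of systems to
strata of $\tC_0$. At a point of $\sigma(T)$, the local faces
correspond to the subsets $T'$ of $T$, and the interior of the local
face corresponding to $T'$ lies in $\sigma(T')$.
\end{prop}

\begin{proof}
An isotopy of systems gives a homotopy of the associated paths, during
which the endpoint remains in one stratum. So $\sigma(T)$ depends only
on the isotopy class of $T$.

We construct an inverse. Let $y\in\tC_0$. Choose small disjoint
half-disks or sectors about the points of this configuration which lie
in $\partial P$, and push each such point into the interior of its
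neighborhood. This gives a point $y'$ in the interior of $\tC_0$. Short
arcs from the displaced points to the one or two mirrors of their
neighborhoods form a system $\beta$ for $y'$. Join $\tilde x$ to $y'$
by a path in the interior of $\tC_0$, and extend the resulting motion
of $x$ to an isotopy $\phi_t$ of $S$ supported in $S^\circ$, with
$\phi_0$ the identity. Put $\tau(y)=\phi_1^{-1}(\beta)$.

The interior of $\tC_0$ is simply connected. Furthermore, evaluation at
$x$ is a fibration from the group of compactly supported
diffeomorphisms of $S^\circ$ to $F(S^\circ,n)$; see \cite{Bi}. Hence
any two choices of $\phi_1$ are joined by a path of diffeomorphisms
which take $x$ to the configuration below $y'$. So the isotopy class of
$\tau(y)$ is independent of the path and the isotopy. Small changes of
$y$ within its stratum, and changes of $y'$ and $\beta$ within the
chosen neighborhoods, alter $\tau(y)$ by an isotopy. Thus $\tau$ is
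well defined on strata.

Apply $\phi_t$ to the path associated to $\tau(y)$. Since each $\phi_t$
preserves strata, this shows that $\sigma(\tau(y))$ is the stratum of
$y$. Conversely, for a system $T$, we may take for $\phi_t$ an isotopy
which is supported near the tethers and disks of $T$, and which moves
the points along the path defining $\sigma(T)$ almost to its end. Then
$\phi_1(T)$ is isotopic to $\beta$, so $\tau(\sigma(T))$ is the class
of $T$.

Finally, the local facets at $y$ correspond to the arcs of $\beta$.
Moving $y$ off some of these local facets has the effect of deleting
the corresponding arcs. This gives the last assertion.
\end{proof}

\begin{thm}\label{thm:flag0}
The manifold with corners $\tC_0$ is flag.
\end{thm}

\begin{proof}
By Proposition \ref{prop:bijection}, facets correspond to isotopy
classes of tethers, and the facets through a point of $\sigma(T)$ are
those of the tethers in $T$. So (F1) follows from Proposition
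\ref{prop:systems}(1).

If two facets meet, their classes are represented by a system. By
Proposition \ref{prop:systems}(2), a finite family of pairwise
intersecting facets is then represented by a system $T$, unique up to
isotopy. The closure of $\sigma(T)$ lies in all of these facets.
Conversely, a point lying in all of them belongs to a stratum whose
system has a subset isotopic to $T$. So the point lies in the closure
of $\sigma(T)$. This proves (F2).
\end{proof}

\subsection{Cone Points}\label{subsec:cone}
\
\medskip

We now pass from $\tC_0$ to $\tC$. A point of a configuration may move
through a cone point, so the preceding description of the facets is no
longer available. In its place, we use retractions of the group $G$.
Arguments of this type are familiar from the study of parabolic
subgroups of even Artin groups; see for instance \cite{AF}.

Take as basepoint of $C$ a configuration $y=(y_1,\dots,y_n)$ which
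contains no cone point, and let $I=\{i\mid y_i\in\partial P\}$. For
$J\subseteq I$, put $y_J=\{y_j\mid j\in J\}$, and let $C_J\subseteq C$
consist of the configurations whose $j$-th point is $y_j$ for every
$j\in J$. Thus
\[
C_J\cong F(\OO^+\setminus y_J,\,n-|J|).
\]
Let $H_J$ be the image of $\pi_1(C_J,y)$ in $G$, and set
$N_J=N\cap H_J$. We write $H_j$ and $N_j$ when $J=\{j\}$.

Deleting finitely many boundary points from $\OO^+$ does not change the
interior of any of its configuration spaces. It therefore does not
change their homotopy types.

\begin{lem}\label{lem:retract}
For each $j\in I$, there is a retraction $r_j\colon G\to H_j$ such that
$r_j(N)\subseteq N$ and $r_j(H_J)\subseteq H_{J\cup\{j\}}$ for every
$J\subseteq I$.
\end{lem}

\begin{proof}
Let $d_j\colon C\to F(\OO^+,n-1)$ forget the $j$-th point. Its
restriction to $C_{\{j\}}$ is the inclusion of
$F(\OO^+\setminus\{y_j\},n-1)$ in $F(\OO^+,n-1)$, which induces an
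isomorphism of fundamental groups. So for $g\in G$ there is a unique
element of $\pi_1(C_{\{j\}},y)$ having the same image as $g$ under
$d_j$. Let $r_j(g)$ be the image of this element in $G$. Then $r_j$ is
a retraction onto $H_j$. The same construction applies to $G_0$, and
commutes with $G\to G_0$. Hence $r_j(N)\subseteq N$.

Now let $g\in H_J$. If $j\in J$, then $r_j(g)=g$. Otherwise,
$(d_j)_*(g)$ is represented by a loop in which the points indexed by
$J$ are stationary, and the others move in $\OO^+\setminus y_J$. By the
observation preceding the lemma, we may homotope the motion of these
others so that they also avoid $y_j$. Inserting a stationary point at
$y_j$ then gives a loop in $C_{J\cup\{j\}}$ which represents $r_j(g)$.
\end{proof}

\begin{lem}\label{lem:helly}
Let $i_1,\dots,i_k$ be elements of $I$, not necessarily distinct, and
let $J=\{i_1,\dots,i_k\}$.
\begin{enumerate}
\item We have $N_{i_1}\cap\dots\cap N_{i_k}=N_J$.
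\item If $g_1,\dots,g_k\in N$, and the cosets
$g_1N_{i_1},\dots,g_kN_{i_k}$ intersect pairwise, then these cosets
have a common element.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $N_J$ lies in the intersection in (1). An element $g$ of that
intersection satisfies $g=r_{i_1}\cdots r_{i_k}(g)$, so lies in $N_J$
by Lemma \ref{lem:retract}.

We prove (2) by induction on $k$. After a left translation, we may
assume that the first $k-1$ cosets contain the identity, so that they
are the subgroups $N_{i_1},\dots,N_{i_{k-1}}$. Write $r=r_{i_k}$. For
$h\in N_{i_k}$, we have
\[
g_kh\cdot r(g_kh)^{-1}=g_k\,r(g_k)^{-1}.
\]
So the element $g=u\,r(u)^{-1}$ is the same for all $u$ in the coset
$g_kN_{i_k}$. It belongs to that coset, since $r(u)\in N_{i_k}$. For
$a<k$, choose $u\in N_{i_a}\cap g_kN_{i_k}$. By Lemma
\ref{lem:retract}, $r(u)\in N_{i_a}$, and hence $g\in N_{i_a}$. Thus
$g$ lies in all $k$ cosets.
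\end{proof}

\begin{thm}\label{thm:flag}
The manifold with corners $\tC$ is flag. If $F(\OO^\circ,n)$ is
aspherical, then $\tC$ and all of its faces are contractible.
\end{thm}

\begin{proof}
The underlying space of $\tC/N$ is $\tC_0$. Let $q\colon\tC\to\tC_0$ be
the quotient map. Locally, $q$ is the quotient by rotations about cone
points, and these involve only the points of the configuration which
lie in $S^\circ$. So $q$ matches the local facets at a point with the
local facets at its image. Hence (F1) for $\tC$ follows from (F1) for
$\tC_0$. It also follows that the preimage of a face $E^0$ of $\tC_0$
is a disjoint union of faces of $\tC$. Since $E^0$ is connected, each
of them maps onto $E^0$, and $N$ permutes them transitively.

Let $F_1,\dots,F_k$ be distinct, pairwise intersecting facets of $\tC$.
Any two of them give different local facets at a common point, so the
facets $q(F_a)$ are distinct. They intersect pairwise, so by Theorem
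\ref{thm:flag0} they meet in a face of codimension $k$. Choose a point
$y^0$ in the interior of this face whose configuration $y$ contains no
cone point, and choose $\tilde y\in q^{-1}(y^0)$. Use $y$ and $\tilde y$
as basepoints. The group $N$ acts freely and transitively on the fiber
$q^{-1}(y^0)$, which we identify with $N$ by $g\mapsto g\tilde y$.

Let $i_a$ be the index of the point which lies on a mirror along $F_a$.
For a nonempty subset $A$ of $\{1,\dots,k\}$, put
$J(A)=\{i_a\mid a\in A\}$. By Theorem \ref{thm:flag0},
\[
E^0_A=\bigcap_{a\in A}q(F_a)
\]
is a face of $\tC_0$. Let $E_A$ be the component of $q^{-1}(E^0_A)$
which contains $\tilde y$.

We claim that the stabilizer of $E_A$ in $N$ is $N_{J(A)}$. The
interior of $E_A$ covers a stratum
$Z=B\times F(\OO^\circ,n-|J(A)|)$ of $C$. Join $\tilde y$ to this
interior by a short path. This path first pushes the points indexed by
$I\setminus J(A)$ into $S^\circ$, and then possibly slides some of the
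points indexed by $J(A)$ off corners. The stabilizer of $E_A$ in $G$ is
the image of $\pi_1(Z)$, transported along this path. Now the factor
$F(\OO^\circ,n-|J(A)|)$ is the interior of $C_{J(A)}$, and sliding
points in $\partial P$ commutes with any motion of points in $S^\circ$.
So the fundamental group of this factor is transported to $H_{J(A)}$.
By Lemma \ref{lem:stratum}, the stabilizer of $E_A$ in $N$ is contained
in this factor, and the claim follows.

Consequently, the components of $q^{-1}(E^0_A)$ correspond bijectively
to the left cosets of $N_{J(A)}$ in $N$, each component corresponding
to its intersection with $q^{-1}(y^0)$. In particular, $F_a$ meets the
fiber in a coset $g_aN_{i_a}$.

The intersection $\bigcap_{a\in A}F_a$ is a union of components of
$q^{-1}(E^0_A)$, and it meets the fiber in
$\bigcap_{a\in A}g_aN_{i_a}$. Taking $|A|=2$, we see that the cosets
$g_aN_{i_a}$ intersect pairwise. By Lemma \ref{lem:helly}, their total
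intersection is exactly one coset of $N_{J(A)}$, where now
$A=\{1,\dots,k\}$. So $F_1\cap\dots\cap F_k$ is exactly one component
of $q^{-1}(E^0_A)$. This proves (F2).

Suppose that $F(\OO^\circ,n)$ is aspherical. Then $\tC$ has
contractible interior, and is contractible. Let $0<p<n$, and let
$Q$ be a set of $p$ points on a mirror. Adding the points of $Q$ to a
configuration and then forgetting them gives maps
\[
F(\OO^+\setminus Q,n-p)\longrightarrow C\longrightarrow F(\OO^+,n-p).
\]
Their composite lifts to a homotopy equivalence of universal covers,
and this lift factors through $\tC$. So $F(\OO^\circ,n-p)$ is
aspherical. Therefore every stratum \eqref{eq:stratum} is aspherical.
By Lemma \ref{lem:stratum}, each stratum of $\tC$ is the universal
cover of such a stratum. So all strata of $\tC$, and with them all
faces, are contractible.
\end{proof}

\section{Orbit Configuration Spaces}

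\subsection{The Universal Cover}\label{subsec:cover}
\
\medskip

In this section, we restore the reflections. The construction is that
of Davis \cite{D1}, \cite[Chapters 5, 8, and 11]{D2}. As our Coxeter
groups are usually infinitely generated, we include the short argument.

Let $\FF$ be the set of facets of $\tC$. If distinct facets $F$ and
$F'$ meet, then $F\cap F'$ is a single face of codimension two, by
Theorem \ref{thm:flag}. On the interior of this face, either two points
lie on mirrors, or one point lies at a corner $v$. Set $m(F,F')=2$ in
the first case, and $m(F,F')=m(v)$ in the second. Define the Coxeter
group
\begin{equation}\label{eq:W}
W=\bigl\langle s_F\ (F\in\FF)\bigm| s_F^2=1,\
(s_Fs_{F'})^{m(F,F')}=1\ (F\neq F',\ F\cap F'\neq\emptyset)\bigr\rangle.
\end{equation}
The group $G$ permutes the facets and preserves the numbers $m(F,F')$,
so it acts on $W$.

For $z\in\tC$, let $W_z$ be the subgroup generated by the $s_F$ with
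$z\in F$. This is a finite group. It has one factor of order two for
each point of the configuration on a mirror, and one dihedral factor of
order $2m(v)$ for each point at a corner $v$. Put
\[
U=(W\times\tC)/\!\sim,\qquad\text{where $(w,z)\sim(w',z)$ if
$w^{-1}w'\in W_z$.}
\]
The {\em chamber} $w\tC$ is the image of $\{w\}\times\tC$ in $U$.

\begin{thm}\label{thm:main}
Let $\OO$ be an orbifold with mirrors, and let $n\ge2$. Then,
\begin{enumerate}
\item the space $U$ is a manifold, and is the universal cover of
$F(\OO,n)$;
\item the group $\pi_1(F(\OO,n))$ is isomorphic to
$W\rtimes\pi_1(F(\OO^\circ,n))$; and
\item the orbifold $F(\OO,n)$ is aspherical if and only if
$F(\OO^\circ,n)$ is aspherical.
\end{enumerate}
\end{thm}

\begin{proof}
The group $W\rtimes G$ acts on $U$, with $W$ acting on the left of the
first coordinate, and $G$ acting on both coordinates. The action is
proper, since $G$ acts properly on $\tC$ and the groups $W_z$ are
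finite.

A point $z\in\tC$ has a neighborhood which is a product of $n$ disks,
half-disks, and sectors, one for each point of the configuration. The
translates of this neighborhood under $W_z$ fit together to form a
product of $n$ disks, which is a neighborhood of $z$ in $U$. The
stabilizer of $z$ in $W\rtimes G$ is $W_z\times G_z$, where $G_z$ is
the product of the rotation groups at the occupied cone points. It acts
on the product of disks as the product of the local groups of $\OO$ at
the $n$ points. These are precisely the orbifold charts of $F(\OO,n)$.
So $U$ is a manifold, and $U/(W\rtimes G)=F(\OO,n)$ as orbifolds.

Let $\ell$ be the length function on $W$. Let $U_k$ be the union of the
chambers $w\tC$ with $\ell(w)\le k$, so that $U_0=\tC$. For $w\neq1$,
set
\[
\In(w)=\{F\in\FF\mid \ell(ws_F)<\ell(w)\},\qquad
Y_w=\bigcup_{F\in\In(w)}F.
\]
We use two facts about Coxeter groups; see \cite[Sections 4.3 and
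4.7]{D2}. First, the generators indexed by $\In(w)$ generate a finite
group. Second, if no facet through $z$ belongs to $\In(w)$, then $w$ is
the unique shortest element of $wW_z$. Each of these statements can be
checked in a finitely generated standard subgroup, so they apply to $W$.

By the second fact, $w\tC$ meets the other chambers of length at most
$\ell(w)$ only in $wY_w$. Moreover $wY_w\subseteq U_{\ell(w)-1}$, since
$wF\subseteq ws_F\tC$. Thus $U_k$ is obtained from $U_{k-1}$ by
attaching, for each $w$ of length $k$, a copy of $\tC$ along $Y_w$.
Triangulate $\tC$ so that its faces are subcomplexes. These attachments
are then along subcomplexes.

Disjoint facets give generators whose product has infinite order. So by
the first fact, $\In(w)$ is a finite, nonempty family of pairwise
intersecting facets. By Theorem \ref{thm:flag}, every nonempty
subfamily intersects in a single face. In particular, $Y_w$ is
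connected. Since $\tC$ is simply connected, van Kampen's theorem shows
that each $U_k$ is simply connected, and hence that $U$ is simply
connected. This proves (1) and (2).

Suppose that $F(\OO^\circ,n)$ is aspherical. By Theorem \ref{thm:flag},
$\tC$ and its faces are contractible. So $Y_w$ is a finite union of
contractible subcomplexes, all of whose intersections are nonempty and
contractible. Hence $Y_w$ is contractible, and is a deformation retract
of $\tC$. It follows that $U_k$ deformation retracts onto $U_{k-1}$ for
each $k$. Therefore $U$ is contractible.

Conversely, $(w,z)\mapsto z$ defines a retraction of $U$ onto $\tC$. If
$U$ is contractible, then so is $\tC$, and so is its interior, the
universal cover of $F(\OO^\circ,n)$.
\end{proof}

\begin{rem}
If $\OO$ has no cone points, Proposition \ref{prop:bijection} makes the
presentation \eqref{eq:W} explicit. There is one generator for each
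isotopy class of tethers. Disjoint tethers for distinct points commute,
and a corner pair at $v$ generates a dihedral group of order $2m(v)$.
The pure braid group of $S^\circ$ acts on $W$ through its action on
isotopy classes of arcs.
\end{rem}

\begin{exm}\label{exm:half}
Let $\OO$ be the quotient of $\C$ by complex conjugation, so that $P$
is the closed upper half-plane, and let $n=2$. Then $G\cong\Z$, and the
argument of $x_2-x_1$ lifts to a real-valued function on $\tC$. There
is one facet $F_j$ over each interval $[\pi j,\pi(j+1)]$, on which
$x_1$ is real if $j$ is even, and $x_2$ is real if $j$ is odd. Two
distinct facets meet exactly when they are consecutive. So
\[
W=\langle s_j\ (j\in\Z)\mid s_j^2=(s_js_{j+1})^2=1\rangle,
\]
and a generator of $G$ acts by $s_j\mapsto s_{j+2}$. The orbit
configuration space is the complement in $\R^4$ of two planes which
meet in a line. Its fundamental group is free of rank three, and has
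index four in $W\rtimes\Z$.
\end{exm}

\subsection{Orbifolds with Few Cone Points}\label{subsec:few}
\
\medskip

To apply Theorem \ref{thm:main}, we need orbifolds $\OO^\circ$ whose
configuration spaces are aspherical. For the plane with one cone point,
the next lemma is due to Brieskorn \cite{Br} and Nakamura \cite{Na}.
Their fibrations amount to letting the cone point move, and this idea
works on any open surface.

\begin{lem}\label{lem:onecone}
If $\OO^\circ$ has at most one cone point, then $F(\OO^\circ,n)$ is
aspherical.
\end{lem}

\begin{proof}
If there is no cone point, this follows from the Fadell--Neuwirth
theorem. Suppose there is one cone point, of order $m$. Denote points
of $F(S^\circ,n)\times S^\circ$ by $(x,c)$. The loci $\{x_i=c\}$ are
pairwise disjoint submanifolds of codimension two. Let $E$ be the
orbifold with underlying space $F(S^\circ,n)\times S^\circ$ which has a
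cone singularity of order $m$ transverse to each of these loci.

Small motions of finitely many points of $S^\circ$ extend to
diffeomorphisms depending continuously on the motion. These
diffeomorphisms give local trivializations of both projections
\[
F(S^\circ,n)\longleftarrow E\longrightarrow S^\circ
\]
as bundles of orbifolds. The fiber of the first is $S^\circ$ with $n$
cone points of order $m$. The fiber of the second is $F(\OO^\circ,n)$.

Such bundles have homotopy exact sequences, where the homotopy groups
of an orbifold are those of its classifying space \cite{Ha}. For an
orbifold covered by a manifold, these agree in degrees $k\ge2$ with the
homotopy groups of that manifold. The fiber of the first bundle is a
noncompact two-dimensional orbifold, so is covered by the plane. Its
base is aspherical. Hence $\pi_k(E)=0$ for $k\ge2$. Since $S^\circ$ is
aspherical, the sequence of the second bundle gives
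$\pi_k(F(\OO^\circ,n))=0$ for $k\ge2$. The universal cover of
$F(\OO^\circ,n)$ is a manifold, and is therefore contractible.
\end{proof}

One further case is supplied by the following result.

\begin{thm}[Paolini and Salvetti \cite{PS}]\label{thm:PS}
The complement of the complexified reflection arrangement of an affine
Weyl group is aspherical.
\end{thm}

The quotient of $\C$ by the group of maps $z\mapsto\pm z+k$, $k\in\Z$,
is a plane with two cone points of order two. The orbit configuration
space of this action is
\[
\{z\in\C^n\mid z_i\pm z_j\notin\Z\ \text{for}\ i\neq j\}.
\]
This is the complement of the affine arrangement of type
$\widetilde D_n$, where $\widetilde D_3=\widetilde A_3$ and
$\widetilde D_2=\widetilde A_1\times\widetilde A_1$; compare \cite{Al}.
Combining Theorem \ref{thm:main} with Lemma \ref{lem:onecone} and
Theorem \ref{thm:PS}, we obtain

\begin{thm}\label{thm:few}
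Let $\OO$ be an orbifold with mirrors. Suppose either that $\OO$ has at
most one cone point, or that $S$ is a disk and $\OO$ has exactly two
cone points, both of order two. Then $F(\OO,n)$ is aspherical for every
$n\ge2$.
\end{thm}

\begin{cor}\label{cor:chi}
If $\OO$ is a closed orbifold with mirrors and $\chi(\OO)\ge0$, then
$F(\OO,n)$ is aspherical for every $n\ge2$.
\end{cor}

\begin{proof}
If the cone points have orders $m_1,\dots,m_k$, then
\[
0\le\chi(\OO)\le\chi(S)-\sum_{i=1}^k\Bigl(1-\frac1{m_i}\Bigr)
\le 1-\frac k2.
\]
So $k\le2$. If $k=2$, equality holds throughout, so $S$ is a disk and
$m_1=m_2=2$.
\end{proof}

\begin{rem}
An aspherical orbifold $\OO$ has $F(\OO,1)=\OO$ aspherical, and the
noncompact orbifold $\OO^\circ$ is always aspherical. So by Theorem
\ref{thm:main}, Roushon's conjecture holds for all orbifolds of finite
type if it holds for those whose only singularities are cone points.
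The reduction loses nothing: if some $F(\OO^\circ,n)$ fails to be
aspherical, then so does $F(\OO,n)$, for every way of adding mirrors to
$\OO^\circ$. We do not address the cases of the cone point problem
beyond those used above.
\end{rem}

\subsection{Reflection Groups and Subspace Arrangements}
\label{subsec:groups}
\
\medskip

We conclude by restating these results for group actions. If
$\OO=M/\Gamma$, then $F(\OO,n)=F_\Gamma(M,n)/\Gamma^n$. So the manifold
$F_\Gamma(M,n)$ is a $K(\pi,1)$ space exactly when $F(\OO,n)$ is
aspherical. When $M$ is simply connected, its fundamental group is the
kernel of the natural map $W\rtimes G\to\Gamma^n$.

\begin{cor}\label{cor:groups}
For every $n\ge2$, the orbit configuration space $F_\Gamma(M,n)$ is a
$K(\pi,1)$ space, and hence has torsion-free fundamental group, in each
of the following cases:
\begin{enumerate}
\item $M$ is the sphere, the Euclidean plane, or the hyperbolic plane,
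and $\Gamma$ is a nontrivial, finitely generated, discrete group
generated by reflections;
\item $M$ is the Euclidean plane, and $\Gamma$ is any of the ten
wallpaper groups which contain a reflection; and
\item $M$ is the sphere, and $\Gamma$ is any finite subgroup of
$O(3)$ which contains a reflection.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), the quotient is a chamber of $\Gamma$. It has finitely
many mirrors and no cone points, so Theorem \ref{thm:few} applies. In
cases (2) and (3), the quotient is a closed orbifold with mirrors and
nonnegative Euler characteristic, so Corollary \ref{cor:chi} applies.
\end{proof}

\begin{exm}
Case (3) has no counterpart for the trivial action, since $F(S^2,n)$ is
never aspherical. For instance, $F(S^2,2)$ is homotopy equivalent to
$S^2$. Let $\Gamma$ be generated by the reflection in the equator, and
let $n=2$. Then $P$ is a disk, $G\cong\Z$, and each point has a single
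isotopy class of tethers. So $W\cong\Z/2\times\Z/2$ maps isomorphically
onto $\Gamma^2$, and $F_\Gamma(S^2,2)$ is homotopy equivalent to a
circle.
\end{exm}

Finally, let $\Gamma$ be the dihedral group of order $2m$, acting on
$\C$ by the maps $z\mapsto\zeta z$ and $z\mapsto\zeta\bar z$ with
$\zeta^m=1$. The orbit configuration space is the complement of an
arrangement of real subspaces of codimension two in $\R^{2n}$, and
Corollary \ref{cor:groups}(1) gives

\begin{cor}\label{cor:dihedral}
For all $m\ge1$ and $n\ge2$, the space
\[
\{z\in\C^n\mid z_i\neq\zeta z_j\ \text{and}\ z_i\neq\zeta\bar z_j\
\text{whenever}\ i\neq j\ \text{and}\ \zeta^m=1\}
\]
is a $K(\pi,1)$ space.
\end{cor}

These arrangements contain the reflection arrangements of the groups
$G(m,m,n)$. They are not complex hyperplane arrangements for any
complex structure on $\R^{2n}$, since the subspaces $z_i=z_j$ and
$z_i=\bar z_j$ meet in real codimension three. For other aspherical
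arrangements of real subspaces of codimension two, see Khovanov
\cite{Kh}.

\end{document}
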